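\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{xspace}
\usepackage{fullpage}
\usepackage{tikz}
\usetikzlibrary{arrows.meta}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\MD}{\textsc{Metric Dimension}\xspace}
\newcommand{\HS}{\textsc{Hitting Set}\xspace}
\newcommand{\net}{\mathcal{N}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\md}{md}
\DeclareMathOperator{\Up}{Up}
\DeclareMathOperator{\Down}{Down}

\tikzset{vtx/.style={circle,draw,fill=white,inner sep=1.3pt},
	fl/.style={-{Latex},shorten >=2.5pt,shorten <=2.5pt}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\title{Tight inapproximability for Metric Dimension\\ on planar graphs and planar DAGs}
\author{Claude}
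\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
	The \MD problem consists in selecting as few vertices of a graph or digraph as possible, so that the distances from the selected vertices tell all vertices apart. On inputs of order $n$, the greedy algorithm approximates it within a factor $O(\log n)$. This is optimal in general, and it has been asked whether planar graphs admit a constant factor or even an approximation scheme. We show that, unless $\mathrm{P}=\mathrm{NP}$, the best polynomial-time approximation ratio on planar graphs is $\Theta(\log n)$. The lower bound holds for induced subgraphs of the square grid of maximum degree~3 and arbitrarily large girth, and hence also for unit disk graphs. We then prove the same bound for planar bipartite acyclic digraphs of maximum degree~3 with two sources. In particular, the problem is NP-hard on these digraphs, which answers a question of Dailly, Foucaud and Hakanen.
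\end{abstract}

\section{Introduction}

The metric dimension of a graph measures how many landmarks must be placed on its vertices before every vertex can be recognized from its distances to them. The notion is due to Slater~\cite{S75} and to Harary and Melter~\cite{HM76}. It models tasks such as locating a robot~\cite{KRR96} or verifying the map of a network~\cite{BEE06}, in which the graph often comes with a drawing in the plane.

To be precise, let $\dist(z,u)$ be the length of a shortest (directed) path from $z$ to $u$ in a (di)graph $G$, with $\dist(z,u)=\infty$ if there is none. A vertex $z$ \emph{resolves} two vertices $u$ and $v$ if $\dist(z,u)\neq\dist(z,v)$. A set $R$ of vertices is a \emph{resolving set} if any two distinct vertices are resolved by a member of $R$, and every vertex can be reached from $R$.\footnote{This is the convention of~\cite{DFH23}. Our proofs remain valid if the reachability condition is dropped, since the resolving sets that we construct satisfy it and our lower bounds do not use it.} The minimum size of such a set is the \emph{metric dimension} $\md(G)$, and \MD is the problem of computing it. Throughout, $n$ is the order of $G$.

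On general graphs, the approximability of \MD is well understood. Treating it as a covering problem gives the ratio $2\ln n+O(1)$~\cite{KRR96}, and this argument applies equally to digraphs. The ratio was improved to $(1+o(1))\ln n$ for graphs in~\cite{HSV12}. Unless $\mathrm{P}=\mathrm{NP}$, no ratio $o(\log n)$ is possible~\cite{BEE06}, and Hartung and Nichterlein~\cite{HN13} proved this even for \emph{subcubic} graphs, that is, graphs of maximum degree at most~3.

Planarity usually changes such a picture: \textsc{Dominating Set}, for instance, has a logarithmic threshold in general but an approximation scheme on planar graphs~\cite{B94}. D\'iaz, Pottonen, Serna and van Leeuwen~\cite{DPSL17} showed that \MD is NP-hard on planar graphs and polynomial-time solvable on outerplanar graphs. They observed that the standard techniques for planar graphs do not apply to it, and asked for an approximation scheme or a constant-factor approximation in the planar case. NP-hardness has since been proved for unit disk graphs~\cite{HW12}, for graphs of bounded pathwidth~\cite{LP22} and, recently, for planar graphs of treewidth~3 without long induced cycles~\cite{COS26} and for graphs of treewidth~2~\cite{B26}. These results concern exact computation, and leave room for any ratio between $1+\varepsilon$ and $O(\log n)$ on planar graphs.

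The situation for digraphs is similar. We write \emph{DAG} for a digraph with no directed cycle, and \emph{source} for a vertex of in-degree~0. Planarity, bipartiteness and degrees refer to the underlying graph. \MD is NP-hard on bipartite DAGs of maximum degree~8~\cite{ABC23}. Dailly, Foucaud and Hakanen~\cite{DFH23} solved it in linear time on digraphs with an underlying tree and on orientations of unicyclic graphs, and proved NP-hardness for planar triangle-free DAGs of maximum degree~6. They asked whether it is NP-hard on planar bipartite subcubic DAGs.

\smallskip

\noindent\emph{Our results.} We determine the approximability of \MD on planar graphs up to a constant factor. For some $\delta>0$, it is NP-hard to approximate the problem within $\delta\ln n$ on subcubic \emph{grid graphs}, that is, finite induced subgraphs of the square grid $\mathbb{Z}^2$ (Theorem~\ref{thm-grid}). The same holds on planar bipartite subcubic DAGs with two sources (Theorem~\ref{thm-dag}). Thus the ratio of the greedy algorithm has the optimal order on both classes, and the above questions of~\cite{DPSL17} and~\cite{DFH23} are settled. We also obtain planar graphs whose metric dimension exceeds its fractional relaxation by a factor $\Omega(\log n)$.

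Both theorems follow from one deterministic reduction from \HS. It goes through an intermediate problem on comparator networks, which is defined in Section~\ref{sec-flips} and shown to be hard in Section~\ref{sec-hs}. These networks are turned into graphs in Section~\ref{sec-grid} and into DAGs in Section~\ref{sec-dag}. As in the non-planar reduction of~\cite{HN13}, a constant number of landmarks will resolve all pairs except some designated ones. The main difficulty is that, in the plane, the regions that resolve different designated pairs have to cross, and a landmark placed in a crossing could do the work of many intended ones.

\section{Sequences of flips (flip networks)}
\label{sec-flips}

Take a grid in which some horizontal edges are missing, and follow the distances from a fixed vertex to the successive columns. Once the horizontal distance is subtracted, each missing edge acts on these distances like a comparator in a sorting network. This correspondence is known from string comparison, see Krusche and Tiskin~\cite{KT09}. We use the following version of it.

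\begin{definition}
	A \emph{profile} on an interval $I$ of integers is a function $f\colon I\to\mathbb{Z}$ whose consecutive values differ by exactly~1. Its \emph{word} has, in position $y$, the sign of $f(y)-f(y-1)$. An inner element $y$ of $I$ is a \emph{valley} if $f(y-1)=f(y+1)=f(y)+1$. The \emph{flip at} an inner element $y$ replaces $f(y)$ by $1+\min\{f(y-1),f(y+1)\}$.
\end{definition}

If $y$ is a valley, the flip at $y$ raises $f(y)$ by~2, so the letters $-+$ in positions $y,y+1$ become $+-$. Otherwise, it does nothing.

\begin{definition}
	\label{def-network}
	A \emph{flip network} $\net$ consists of an integer $w\geq2$, a sequence $y_1,\ldots,y_T$ of elements of $\{1,\ldots,w-1\}$, and a non-empty subset of the \emph{steps} $1,\ldots,T$, whose members are called \emph{seeds}. For a seed $s$ and $s\leq t\leq T$, two profiles $f^s_t$ and $g^s_t$ on $\{0,\ldots,w\}$ are defined as follows:
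	\begin{enumerate}
		\item $f^s_s(y)=|y-y_s|$, and $g^s_s$ is obtained from $f^s_s$ by the flip at $y_s$;
		\item for $t>s$, the profiles $f^s_t$ and $g^s_t$ are obtained from $f^s_{t-1}$ and $g^s_{t-1}$ by the flip at $y_t$.
	\end{enumerate}
	A \emph{site} is a pair $(t,y)$ with $1\leq t\leq T$ and $0\leq y\leq w$. It \emph{detects} the seed $s$ if $t\geq s$ and $f^s_t(y)\neq g^s_t(y)$. A set of sites is \emph{detecting} if every seed is detected by one of them. The minimum size of a detecting set is denoted by $\tau(\net)$.
\end{definition}

A seed will become a pair of vertices, and the sites will be the possible landmarks. Note that $(s,y_s)$ always detects $s$. Flips are monotone, commute with the addition of a constant and preserve parities, so
\begin{equation}
	\label{eq-02}
	g^s_t(y)-f^s_t(y)\in\{0,2\}.
\end{equation}

We will store information in profiles of the following shape, depicted in Figure~\ref{fig-tents}.

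\begin{definition}
	Fix an integer $r\geq 2$. For $0\leq p\leq r$ and $1\leq q\leq r$, the \emph{tent} $P_{p,q}$ is the profile on $\{-r,\ldots,r\}$ with value $r$ at $-r$ and with word $(-)^{r-p}(+)^q(-)^p(+)^{r-q}$.

	For $0\leq A,B<r$, the \emph{sweep} $\Up(A,B)$ is the sequence of flips at $-A,-A+1,\ldots,B$, and the sweep $\Down(A,B)$ is the sequence of flips at $A,A-1,\ldots,-B$.
\end{definition}

We have $P_{0,q}(z)=|z|$ for every $q$, and the flip at $0$ turns this profile into $P_{1,1}$. For $p\geq1$, the only possible valleys of $P_{p,q}$ are $-p$ and $q$. Moreover,
\begin{equation}
	\label{eq-centre}
	P_{p,q}(0)=2\min\{p,q\}.
\end{equation}

\begin{figure}[ht]
	\centering
	\begin{tikzpicture}[scale=0.42]
		\draw[dotted] (0,1.5)--(0,7.3);
		\draw[thick] (-5,5)--(-2,2)--(1,5)--(3,3)--(5,5);
		\draw[thick,dashed] (-3,3)--(0,6)--(1,5);
		\node at (0,0.7) {$q=p+1$};
		\begin{scope}[xshift=14cm]
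			\draw[dotted] (0,1.5)--(0,7.3);
			\draw[thick] (-5,5)--(-3,3)--(0,6)--(3,3)--(5,5);
			\draw[thick,dashed] (-4,4)--(-1,7)--(0,6);
			\node at (0,0.7) {$q=p$};
		\end{scope}
	\end{tikzpicture}
	\caption{The tent $P_{p,q}$ (solid) and the part of $P_{p+1,q}$ that differs from it (dashed). The two tents disagree at $0$ (dotted line) on the left, and agree there on the right.}
	\label{fig-tents}
\end{figure}

\begin{proposition}
	\label{prop-sweeps}
	Sweeps act on tents as follows.
	\begin{enumerate}[label=(\roman*)]
		\item Suppose that $q-p-1\leq B<q$. Then $\Up(A,B)$ turns $P_{p,q}$ into $P_{p+1,q}$ if $p\leq A$, and leaves it unchanged if $p>A$.
		\item Suppose that $p-q-1\leq B<p$. Then $\Down(A,B)$ turns $P_{p,q}$ into $P_{p,q+1}$ if $q\leq A$, and leaves it unchanged if $q>A$.
	\end{enumerate}
\end{proposition}

\begin{proof}
	We prove (i). If $p>A$, all flips are strictly between $-p$ and $q$, where there is no valley. Let $p\leq A$. The flips before $-p$ do nothing. The $q$ flips at $-p,\ldots,q-p-1$ carry the last letter of $(-)^{r-p}$ across $(+)^q$, which gives $P_{p+1,q}$. The remaining flips are strictly between $-p-1$ and $q$, and do nothing.

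	In (ii) we have $p\geq1$, and the reflection $z\mapsto-z$ exchanges $P_{p,q}$ with $P_{q,p}$ and $\Up$ with $\Down$. Hence (ii) follows from (i).
\end{proof}

\section{From Hitting Set to flip networks}
\label{sec-hs}

An instance of \HS consists of non-empty subsets $S_1,\ldots,S_N$ of $\{1,\ldots,m\}$. We denote by $k$ the minimum size of a \emph{hitting set}, that is, a set that meets every $S_j$. This is \textsc{Set Cover} with the roles of sets and elements exchanged, so the following theorem of Raz and Safra applies (see also Dinur and Steurer~\cite{DS14}). It is the only external result that our two hardness theorems need.

\begin{theorem}[\cite{RS97}]
	\label{thm-setcover}
	There is a constant $\gamma>0$ such that, given an instance of \HS and an integer $k_0\geq 1$, it is NP-hard to distinguish between $k\leq k_0$ and $k>\gamma k_0\ln(m+N)$.
\end{theorem}

We fix an instance, and use a standard arrangement of points and lines. The \emph{points} are the pairs of integers $(c,h)$ with $1\leq c\leq m$ and $1\leq h\leq2m^2$. The \emph{lines} are the $m^3$ functions $c\mapsto\alpha c+\beta$ with integers $1\leq\alpha\leq m$ and $1\leq\beta\leq m^2$. A line $\ell$ passes through the $m$ points $(c,\ell(c))$, and each point lies on at most $m$ lines. We number the lines $\ell_1,\ldots,\ell_{m^3}$ by decreasing $\alpha$, breaking ties by increasing $\beta$. Thus,
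\begin{equation}
	\label{eq-lines}
	\text{for $i<i'$, the function $\ell_i-\ell_{i'}$ is strictly increasing or is a negative constant.}
\end{equation}
Let $\Lambda=mN+2$, $r=(N+1)\Lambda$ and $w=2rm^3$. We build the network step by step, while keeping track of a partition of the positions $1,\ldots,w$ of the words.

\begin{definition}
	At any time, the positions are partitioned into \emph{cables} $1,\ldots,m^3$ of size $2r$, one for each line. The $r$ lowest positions of cable $i$ form its \emph{lower band} $L_i$, and the others form its \emph{upper band} $U_i$. Initially, the cables are intervals, in increasing order of their numbers. We use two kinds of steps.
	\begin{enumerate}
		\item If cable $i$ is the interval $\{y-r+1,\ldots,y+r\}$ and $-r<z<r$, the \emph{internal step of cable $i$ at $z$} is the flip at $y+z$. It does not change the partition.
		\item If position $y$ is in cable $i$ and position $y+1$ is in cable $i'$ with $i<i'$, the flip at $y$ is a \emph{crossing step}. After it, $y$ is in cable $i'$ and $y+1$ is in cable $i$.
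	\end{enumerate}
\end{definition}

Suppose that an interval of positions of cable $i$ lies directly below an interval of positions of cable $i'$. If $i<i'$, we can \emph{exchange} them by a sequence of crossing steps inside their union. To \emph{rearrange} a sequence of such intervals into a given order means to exchange two adjacent intervals that are in the wrong order, for as long as there are any. We will check that the condition $i<i'$ holds each time. Finally, for $0\leq j\leq N$, let
\[
\Up_j=\Up\bigl((j+1)\Lambda-1,\,1\bigr)\qquad\text{and}\qquad\Down_j=\Down\bigl((j+1)\Lambda-1,\,1\bigr).
\]
Algorithm~\ref{alg-network} lists the steps of the network. All flips and sweeps performed in a cable are internal steps of that cable.

\begin{algorithm}[ht]
	\caption{The construction of the flip network.}\label{alg-network}
	\DontPrintSemicolon
	\SetKwInOut{KwIn}{Input}
	\SetKwInOut{KwOut}{Output}
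	\KwIn{Non-empty sets $S_1,\ldots,S_N\subseteq\{1,\ldots,m\}$.}
	\KwOut{A flip network $\net$.}
	\ForEach{cable $i$\label{l-create}}{
		\For{$j=N,N-1,\ldots,1$}{
			In cable $i$, flip at $0$, and declare this step to be the seed $s(i,j)$\label{l-seed}\;
			In cable $i$, flip at $1,2,\ldots,j\Lambda-1$\label{l-row}\;
			In cable $i$, perform $j\Lambda$ times the sweep $\Up(j\Lambda,j\Lambda-1)$\label{l-grow}\;
		}
	}
	\For{$c=1,\ldots,m$}{
		Rearrange the cables by increasing $\ell_i(c)$, breaking ties by increasing $i$\label{l-sort}\;
		\ForEach{cable $i$ and $j\in\{1,\ldots,N\}$\label{l-switch}}{
			\If{$c\in S_j$ and $c-1\notin S_j$}{
				In cable $i$, perform $\Up_{j-1}$ and then $\Down_j$\label{l-on}\;
			}
			\If{$c\notin S_j$ and $c-1\in S_j$}{
				In cable $i$, perform $\Up_j$ and then $\Down_{j-1}$\label{l-off}\;
			}
		}
		\ForEach{point $(c,h)$ that lies on some line\label{l-meet}}{
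			Let $i_1<\cdots<i_e$ be the numbers of the lines through $(c,h)$\;
			Rearrange the bands $L_{i_1}U_{i_1}\cdots L_{i_e}U_{i_e}$ into $L_{i_1}\cdots L_{i_e}U_{i_1}\cdots U_{i_e}$\label{l-open}\;
			Rearrange these bands into $L_{i_e}U_{i_e}\cdots L_{i_1}U_{i_1}$\label{l-close}\;
		}
	}
\end{algorithm}

\medskip\noindent\textbf{Explanation of Algorithm~\ref{alg-network}.} Each cable carries the whole \HS instance. It first receives one seed for each set $S_j$, stored as a pair of tents whose parameters are close to $j\Lambda$ (lines~\ref{l-create}--\ref{l-grow}). Since the seeds have different sizes, sweeps can address them separately. In round $c$, we use this to make the site between the two bands of a cable detect exactly those of its seeds for which $c\in S_j$ (lines~\ref{l-switch}--\ref{l-off}).

One cable would not be enough, because a site inside a band can detect all the seeds of that cable. We therefore let the cables follow the lines. When several lines pass through a point, all their lower bands are moved below all their upper bands, so that a single site lies between the two bands of each of these cables (line~\ref{l-open}). On the other hand, bands only ever cross two at a time, so a site lies inside at most two bands. There are too many cables for such sites to give a substantial saving.

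\begin{theorem}
	\label{thm-network}
	Algorithm~\ref{alg-network} computes in polynomial time a flip network $\net$ such that
	\[
	\frac{m^2k}{3}\leq\tau(\net)\leq2m^2k.
	\]
	Moreover, there are sets $X_1,\ldots,X_m$ of at most $2m^2$ sites each, such that the seed $s(i,j)$ is detected by a site of $X_c$ whenever $c\in S_j$.
\end{theorem}

\begin{proof}
	We check that the algorithm is well defined, then describe the profiles of each seed, and finally prove the two bounds.

	\medskip\noindent\emph{All exchanges are allowed.} In a rearrangement, two intervals are exchanged at most once, and only if their initial and final orders differ. Suppose that cable $i$ is below cable $i'$ before line~\ref{l-sort}, and that $i>i'$. Then $c>1$, and the previous round left the cables sorted by their values at $c-1$, so $\ell_{i'}(c-1)-\ell_i(c-1)\geq0$. By~\eqref{eq-lines}, we get $\ell_{i'}(c)>\ell_i(c)$, and these two cables are not exchanged.

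	After line~\ref{l-sort}, the cables of the lines through $(c,h)$ are consecutive and in increasing order, as line~\ref{l-open} requires. Writing the lower interval first, the pairs exchanged in line~\ref{l-open} are $(U_i,L_{i'})$ with $i<i'$. Those exchanged in line~\ref{l-close} are $(L_i,L_{i'})$, $(L_i,U_{i'})$ and $(U_i,U_{i'})$ with $i<i'$. Thus every exchange is allowed. All cables are intervals whenever an internal step is performed. An exchange takes at most $4r^2$ steps and a sweep takes at most $2r$, so the running time is polynomial.

	\medskip\noindent\emph{Cables do not disturb each other.} Fix a seed $s=s(i,j)$ and one of its two profiles. We claim that, from step $s$ onwards:
	\begin{enumerate}[label=(\alph*)]
		\item all positions of the cables $i'<i$ carry the letter $-$, and all positions of the cables $i'>i$ carry the letter $+$;
		\item the word formed by the $2r$ letters of cable $i$ is changed only by internal steps of cable $i$.
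	\end{enumerate}
	Property (a) holds at step $s$, when the cables are still in their initial order. An internal step of another cable acts on two equal letters and does nothing. Consider a crossing step, where the lower position is in cable $i'$ and the upper one in cable $i''>i'$. The two letters cannot be $+-$, since (a) would then give $i'\geq i\geq i''$. In each of the three other cases, the flip has the same effect as swapping the two letters. So the letters move with their cables, and the claim follows by induction.

	Let $\hat f_t$ and $\hat g_t$ be the profiles on $\{-r,\ldots,r\}$, with value $r$ at $-r$, whose words are formed by the letters of $f^s_t$ and $g^s_t$ in cable $i$. At step $s$ they are $z\mapsto|z|$ and $P_{1,1}$. An internal step of cable $i$ at $z$ acts on them as the flip at $z$, and other steps do not change them. In particular, they always agree at $-r$ and at $r$. For a site $(t,y)$, define
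	\[
	z_i(t,y)=\bigl|\{\text{positions at most $y$ that are in cable $i$ after step $t$}\}\bigr|-r.
	\]
	Since $f^s_t(0)=g^s_t(0)$, and the two words agree outside cable $i$ by (a), we have for $t\geq s$
	\begin{equation}
		\label{eq-local}
		g^s_t(y)-f^s_t(y)=\hat g_t(z)-\hat f_t(z),\qquad\text{where } z=z_i(t,y).
	\end{equation}

	\medskip\noindent\emph{The content of a cable.} We say that a seed is in \emph{state} $(p,q)$ if $\hat f_t=P_{p,q}$ and $\hat g_t=P_{p+1,q}$. Consider the creation of $s(i,j)$. The flips of line~\ref{l-row} do not change $z\mapsto|z|$. In $P_{1,1}$, they move the letter $-$ from position~$1$ to position $j\Lambda$. The state is then $(0,j\Lambda)$. By Proposition~\ref{prop-sweeps}(i), each sweep of line~\ref{l-grow} increases the first parameter of both tents by one, so the state becomes $(j\Lambda,j\Lambda)$. The seeds created later in this cable only use flips strictly between $-j\Lambda$ and $j\Lambda$, which do not affect this state.

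	Let $(p_j,q_j)$ denote the current state of $s(i,j)$, and call \emph{switch} an execution of line~\ref{l-on} or~\ref{l-off} in cable $i$. There are at most $mN$ switches. We show by induction that, after $\sigma$ switches,
	\[
	j\Lambda\leq p_j\leq q_j\leq j\Lambda+\sigma\quad\text{and}\quad q_j-p_j\in\{0,1\}\qquad\text{for all }j.
	\]
	Suppose that this holds before a switch, so that $\sigma\leq mN-1$. The parameters of the two tents of $s(i,j)$ lie between $j\Lambda>1$ and $j\Lambda+mN+1=(j+1)\Lambda-1$, and the two parameters of each tent differ by at most~2. This remains true if $p_j$ is increased by one. Hence Proposition~\ref{prop-sweeps}, with $B=1$, applies to both sweeps of the switch. It shows that $\Up_{j'}$ increases $p_j$ by one for all $j\leq j'$, that $\Down_{j'}$ increases $q_j$ by one for all $j\leq j'$, and that nothing else changes. Therefore, line~\ref{l-on} increases $q_j-p_j$ by one, line~\ref{l-off} decreases it by one, and both preserve the differences of all other seeds. For a fixed $j$, these two kinds of switches alternate, starting with line~\ref{l-on} because $0\notin S_j$. This completes the induction.

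	It follows that, during lines~\ref{l-meet}--\ref{l-close} of round $c$, we have $q_j=p_j+1$ if $c\in S_j$, and $q_j=p_j$ otherwise. By~\eqref{eq-centre} and~\eqref{eq-local}, for every step $t$ performed in these lines,
	\begin{equation}
		\label{eq-middle}
		\text{a site $(t,y)$ with $z_i(t,y)=0$ detects $s(i,j)$ if and only if $c\in S_j$.}
	\end{equation}
	The same holds if $t$ is the last step performed before line~\ref{l-meet} is reached in round $c$.

	\medskip\noindent\emph{Upper bound.} For a point $(c,h)$ lying on some line, let $t$ be the number of steps performed when line~\ref{l-open} is completed for this point, and let $y$ be the highest position of $L_{i_e}$ at that time. Then $z_i(t,y)=0$ for every line $\ell_i$ through $(c,h)$. Let $X_c$ be the set of these sites, over all $h$. We have $|X_c|\leq2m^2$. If $c\in S_j$, the site of the point $(c,\ell_i(c))$ detects $s(i,j)$ by~\eqref{eq-middle}. The union of the sets $X_c$ over a minimum hitting set is thus detecting, and $\tau(\net)\leq2m^2k$.

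	\medskip\noindent\emph{Lower bound.} To each site $x=(t,y)$, we assign a set $E(x)$ of at most two cables and at most one point $\pi(x)$, with the following property:
	\begin{equation}
		\label{eq-assign}
		\text{if $x$ detects $s(i,j)$, then $i\in E(x)$, or $\pi(x)=(c,\ell_i(c))$ for some $c\in S_j$.}
	\end{equation}
	Recall from~\eqref{eq-local} that $x$ detects no seed of cable $i$ when $z_i(t,y)=\pm r$.

	Suppose first that step $t$ is not performed in lines~\ref{l-meet}--\ref{l-close}. Let $E(x)$ be the set of cables $i$ with $z_i(t,y)\neq\pm r$, that is, the cables that have both a position at most $y$ and a position greater than $y$. After step $t$, all cables are intervals, except possibly two whose union is an interval. So $|E(x)|\leq2$, and~\eqref{eq-assign} holds.

	Now suppose that step $t$ is performed in lines~\ref{l-meet}--\ref{l-close} of round $c$. Let $E(x)$ be the set of cables $i$ with $z_i(t,y)\notin\{-r,0,r\}$. Each of them has a band with positions on both sides of $y$. All bands are intervals, except possibly two whose union is an interval, so again $|E(x)|\leq2$. Throughout these lines, for each $h$, the union of the cables $i$ with $\ell_i(c)=h$ is an interval. Hence all cables with $z_i(t,y)=0$ have the same value $h=\ell_i(c)$. If there is such a cable, let $\pi(x)=(c,h)$. Then~\eqref{eq-assign} follows from~\eqref{eq-middle}.

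	Let $X$ be a detecting set. For each cable $i$, let $Y_i=\{1,\ldots,m\}$ if $i\in E(x)$ for some $x\in X$, and $Y_i=\{c : (c,\ell_i(c))\in\pi(X)\}$ otherwise. By~\eqref{eq-assign}, every $Y_i$ is a hitting set. At most $2|X|$ cables are of the first kind, and each of the at most $|X|$ points of $\pi(X)$ lies on at most $m$ lines. Therefore
	\[
	m^3k\leq\sum_{i=1}^{m^3}|Y_i|\leq2|X|\cdot m+|X|\cdot m,
	\]
	which gives $|X|\geq m^2k/3$.
\end{proof}

\section{Inapproximability for subcubic grid graphs}
\label{sec-grid}

A rectangular grid is resolved by two corners on a common side~\cite{KRR96}. We now simulate a flip network in a subgraph of the grid that keeps this property, and then duplicate one vertex for each seed. The construction is depicted in Figure~\ref{fig-grid}.

\begin{definition}
	Let $\net$ be a flip network, with the notation of Definition~\ref{def-network}, and let $K=2w$. The graph $G$ has the following vertices:
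	\begin{enumerate}
		\item the \emph{lane vertices} $(x,2y)$ with $0\leq x<(T+1)K$ and $0\leq y\leq w$, except $(tK-1,2y_t)$ for $1\leq t\leq T$; such a vertex belongs to \emph{lane} $y$ and to \emph{block} $\lfloor x/K\rfloor$;
		\item for $1\leq y\leq w$, the \emph{links} $(0,2y-1)$ and $\bigl(tK+2\min\{|y-y_t|,|y-1-y_t|\},\,2y-1\bigr)$ for $1\leq t\leq T$;
		\item a \emph{twin} $v_s$ for each seed $s$.
	\end{enumerate}
	Two vertices of the first two kinds are adjacent if they are adjacent in $\mathbb{Z}^2$. The twin $v_s$ is adjacent to the two links $(sK,2y_s\pm1)$. We write $u_t=(tK,2y_t)$. For $\lambda\geq1$, the graph $G_\lambda$ is obtained from $G$ by replacing each edge by a path of length $\lambda$.
\end{definition}

The links of step $t$ have even abscissas between $tK$ and $(t+1)K-4$. Each link is adjacent to exactly two lane vertices, its \emph{ends}, and to at most one twin. A lane vertex is adjacent to at most one link, unless it is some $u_t$ or has abscissa $0$, and in these cases it has no neighbor on its left. Thus $G$ is subcubic.

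\begin{figure}[ht]
	\centering
	\begin{tikzpicture}[xscale=0.8,yscale=0.5]
		\foreach \h in {0,2,6,8}{\draw (-3,\h)--(6,\h);}
		\draw (-3,4)--(-2,4) (0,4)--(6,4);
		\draw (0,2)--(0,6) (2,0)--(2,2) (2,6)--(2,8);
		\draw (0,3)--(-0.6,4)--(0,5);
		\foreach \h in {0,2,6,8}{\foreach \x in {-3,...,6}{\node[vtx] at (\x,\h) {};}}
		\foreach \x in {-3,-2,1,2,3,4,5,6}{\node[vtx] at (\x,4) {};}
		\foreach \x/\h in {0/3,0/5,2/1,2/7}{\node[vtx,fill=gray!60] at (\x,\h) {};}
		\node[vtx,fill=black,label=above right:$u_s$] at (0,4) {};
		\node[vtx,fill=black,label=left:$v_s$] at (-0.6,4) {};
		\foreach \y in {0,...,4}{\node[right] at (6.3,2*\y) {lane $\y$};}
	\end{tikzpicture}
	\caption{The graph $G$ around a seed $s$, for $w=4$ and $y_s=2$. Links are gray. A step that is not a seed gives the same picture without the twin.}
	\label{fig-grid}
\end{figure}

We will use twice the following observation. Suppose that a set $Z$ of vertices meets every path from $z$ to $u$ and every path from $z$ to $v$. If $z$ resolves $u$ and $v$, then so does some vertex of $Z$, because $\dist(z,o)=\min_{z'\in Z}\bigl(\dist(z,z')+\dist(z',o)\bigr)$ for $o\in\{u,v\}$.

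\begin{proposition}
	\label{prop-distances}
	The following hold in $G$ for every seed $s$.
	\begin{enumerate}[label=(\roman*)]
		\item If a vertex of lane $y$ and block $t$ resolves $u_s$ and $v_s$, then $(t,y)$ is a site that detects $s$.
		\item If $(t,y)$ detects $s$, then $z=((t+1)K-2,2y)$ satisfies $\dist(z,v_s)=\dist(z,u_s)+2$.
	\end{enumerate}
\end{proposition}

\begin{proof}
	Write $u=u_s$ and $v=v_s$. For $t\geq s$, let $\varphi^u_t=2f^s_t$ and $\varphi^v_t=f^s_t+g^s_t$. By~\eqref{eq-02}, we also have $\varphi^v_t=\min\{2f^s_t+2,\,2g^s_t\}$. Fix $o\in\{u,v\}$ and write $\varphi_t=\varphi^o_t$. Consecutive values of $\varphi_t$ differ by at most~2, and for $t>s$ we have
	\begin{equation}
		\label{eq-phi}
		\varphi_t(y)=\varphi_{t-1}(y)\ \text{ for }y\neq y_t,\qquad\varphi_t(y_t)=2+\min\{\varphi_{t-1}(y_t-1),\varphi_{t-1}(y_t+1)\}.
	\end{equation}
	Indeed, this recurrence holds for $2f^s_t$ and $2g^s_t$, and it is preserved by adding constants and taking minima.

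	Call a lane vertex $(x,2y)$ \emph{late} if $x\geq sK+2\max\{|y-y_s|-1,0\}$. This includes all lane vertices with $x\geq(s+1)K-2$. We claim that every late vertex $z=(x,2y)$ of block $t$ satisfies
	\begin{equation}
		\label{eq-dist}
		\dist(o,z)=x-sK+\varphi_t(y).
	\end{equation}

	For the upper bound, walk from $o$ to $(sK,2y_s\pm2)$, and then alternate between two edges to the right and two vertical edges leading away from lane $y_s$. This reaches the first late vertex of every lane $y\neq y_s$ with the required length. The first late vertex of lane $y_s$ is $u$, and $\dist(o,u)=\varphi_s(y_s)$. We continue to the right along the lanes. At the start of a block $t>s$, only lane $y_t$ is interrupted, and $u_t$ is reached by two edges from either of $(tK,2y_t\pm2)$. By~\eqref{eq-phi}, these walks have the required lengths.

	For the lower bound, let $\Phi(x,2y)=|x-sK|+\varphi_{\max\{t,s\}}(y)$ for every lane vertex, where $t$ is its block. This function changes by at most~1 along an edge of a lane, by~\eqref{eq-phi}, and by at most~2 between the ends of a link. A shortest path between lane vertices can be chosen without twins, as $v_{s'}$ can be replaced by $u_{s'}$. So $\Phi(z)-\Phi(z')\leq\dist(z',z)$ for all lane vertices $z,z'$. If $o=u$, we are done since $\Phi(u)=0$. If $o=v$, a path from $o$ to $z$ arrives after two edges at $u$ or at $(sK,2y_s\pm2)$, and $\Phi=2$ at these three vertices. This proves~\eqref{eq-dist}.

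	Hence $\dist(z,v)-\dist(z,u)=g^s_t(y)-f^s_t(y)$ for late vertices. This gives (ii), and it gives (i) for late vertices. Let $z$ be a lane vertex that is not late. The two ends of a link are either both late or both not late, and the same holds for the three lane vertices at distance~2 from a twin. A path from $z$ to $u$ or $v$ therefore reaches its first late vertex along a lane, from the left. This lane is not $y_s$, since $u$ has no neighbor on its left. By~\eqref{eq-dist}, the first late vertices of the lanes $y\neq y_s$ do not resolve $u$ and $v$. By the above observation, neither does $z$.
\end{proof}

\begin{theorem}
	\label{thm-grid}
	There is a constant $\delta>0$ such that, for every fixed $\lambda$, it is NP-hard to approximate \MD within a factor $\delta\ln n$, even on connected subcubic grid graphs of girth at least $\lambda$.
\end{theorem}

\begin{proof}
	We may assume that $\lambda\geq10$. Given an instance of \HS, let $\net$ be the network of Theorem~\ref{thm-network}, and construct $G_\lambda$. It is subcubic and its girth is at least $\lambda$.

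	To see that $G_\lambda$ is a grid graph, multiply the coordinates of the lane vertices and links by $\lambda-2\geq8$. Each edge between two of them becomes a segment of length $\lambda-2$. Replace the part of this segment between distances $3$ and $5$ from its left or bottom end by a detour of length~4, on its upper or right side, respectively. Put $v_s$ two units to the left of $u_s$, where the lane is interrupted. Join it to each of its two links by a vertical segment of length $\lambda-2$ followed by a horizontal segment of length~2. Every edge of $G$ is now a grid path of length $\lambda$, and two points of this drawing are adjacent in $\mathbb{Z}^2$ only if they are consecutive on one of these paths.

	We now show that
	\begin{equation}
		\label{eq-md}
		\tau(\net)/3\leq\md(G_\lambda)\leq\tau(\net)+2.
	\end{equation}
	Distances between vertices of $G$ are multiplied by $\lambda$ in $G_\lambda$, so Proposition~\ref{prop-distances} applies after scaling.

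	For the upper bound, we give each vertex of $G_\lambda$ a \emph{location} in $\mathbb{Z}^2$, which is different from the above drawing. We multiply the coordinates of the lane vertices and links by $\lambda$, give $v_s$ the location of $u_s$, and place the subdivision vertices evenly along straight segments. Adjacent vertices then have adjacent locations. Let $a$ and $b$ be the vertices located at $(0,0)$ and $(0,2\lambda w)$. Every vertex other than $a$ has a neighbor located on its left or below it, and every vertex other than $b$ has a neighbor located on its left or above it. Hence $G_\lambda$ is connected, and a vertex located at $(x,h)$ is at distance $x+h$ from $a$ and at distance $x+2\lambda w-h$ from $b$. So $\{a,b\}$ resolves any two vertices with distinct locations.

	Two distinct vertices $u',v'$ with the same location lie on the subdivided edges from some $u_s$ and $v_s$ to a common link, at the same distance $d$ from $u_s$ and from $v_s$ respectively, where $0\leq d<\lambda$. If $\dist(z,v_s)=\dist(z,u_s)+2\lambda$, then
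	\[
	\dist(z,u')\leq\dist(z,u_s)+d<\dist(z,v_s)-d\leq\dist(z,v').
	\]
	By Proposition~\ref{prop-distances}(ii), we thus obtain a resolving set by taking $a$, $b$ and one vertex for each site of a detecting set.

	For the lower bound, let $R$ be a resolving set of $G_\lambda$. If we delete the lane vertices of $G$ from $G_\lambda$, each remaining component has at most three neighbors. Replace every vertex of $R$ that is not a lane vertex by the neighbors of its component, and let $R'$ be the resulting set. Let $s$ be a seed, and let $z\in R$ resolve $u_s$ and $v_s$. If $z$ is a lane vertex, it belongs to $R'$. If $z$ is in the component of $v_s$, then $u_s\in R'$. Otherwise, the neighbors of the component of $z$ meet all paths from $z$ to $u_s$ and $v_s$. In each case, a vertex of $R'$ resolves $u_s$ and $v_s$. By Proposition~\ref{prop-distances}(i), we get $\tau(\net)\leq|R'|\leq3|R|$, which proves~\eqref{eq-md}.

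	Together with Theorem~\ref{thm-network}, this gives
	\begin{equation}
		\label{eq-final}
		m^2k/9\leq\md(G_\lambda)\leq4m^2k.
	\end{equation}
	We may assume that $m+N\geq\lambda$, and then $n\leq(m+N)^C$ for an absolute constant $C$. Let $k_1=4m^2k_0$. The two cases of Theorem~\ref{thm-setcover} give, respectively, $\md(G_\lambda)\leq k_1$ and
	\[
	\md(G_\lambda)>\frac{\gamma}{36}\,k_1\ln(m+N)\geq\frac{\gamma}{36C}\,k_1\ln n.
	\]
	The theorem follows with $\delta=\gamma/(36C)$.
\end{proof}

Grid graphs are planar, bipartite and unit disk graphs. Unless $\mathrm{P}=\mathrm{NP}$, the best polynomial-time ratio is therefore $\Theta(\log n)$ on planar bipartite graphs and on unit disk graphs. The same is true for every minor-closed class of unbounded treewidth, since such a class contains all planar graphs~\cite{RS86}.

The construction also has an unconditional consequence. The \emph{fractional metric dimension} (see~\cite{CO01}) is the minimum total of non-negative vertex weights such that, for any two distinct vertices, the vertices resolving them have total weight at least~1. By the analysis of the greedy algorithm, the metric dimension exceeds it by a factor of at most $O(\log n)$. This order is attained by planar graphs.

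\begin{proposition}
	There are arbitrarily large subcubic grid graphs whose metric dimension is $\Omega(\log n)$ times their fractional metric dimension.
\end{proposition}

\begin{proof}
	Index both the elements and the sets by the non-zero vectors of $\mathbb{F}_2^d$, and let $S_j=\{c : c\cdot j=1\}$. Then $m=N=2^d-1$ and $|S_j|=2^{d-1}$. A hitting set is a spanning set of $\mathbb{F}_2^d$, so $k=d$. The graph $G_{10}$ has order $2^{O(d)}$ and, by~\eqref{eq-final}, metric dimension at least $m^2d/9$.

	Give weight~1 to $a$ and $b$. For each $c$ and each site of the set $X_c$ of Theorem~\ref{thm-network}, add weight $2^{1-d}$ to the vertex that Proposition~\ref{prop-distances}(ii) associates with this site. The total weight is at most $4m^2+2$. A pair that is not resolved by $\{a,b\}$ comes from a seed $s(i,j)$, and it receives weight at least $2^{1-d}$ from $X_c$ for each of the $2^{d-1}$ elements $c\in S_j$. The ratio between the two parameters is thus $\Omega(d)$.
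\end{proof}

\section{Inapproximability for restricted DAGs}
\label{sec-dag}

We now turn to the class proposed in~\cite{DFH23}. Here, paths go from the landmarks to the pairs that they resolve, so the lanes are directed to the left. Every source belongs to every resolving set, so we must also start the lanes without creating many sources.

\begin{theorem}
	\label{thm-dag}
	There is a constant $\delta>0$ such that it is NP-hard to approximate \MD within a factor $\delta\ln n$, even on planar bipartite subcubic DAGs with two sources. In particular, its decision version is NP-complete on this class.
\end{theorem}

\begin{proof}
	Let $\net$ be the network of Theorem~\ref{thm-network}. This time, let $K=2w+1$, and let $x^*=(T+1)K$. We construct a digraph $D$, depicted in Figure~\ref{fig-dag}. For $0\leq y<w$, \emph{lane} $y$ consists of the vertices $(x,y)$ with $K\leq x\leq x^*+2(w-y)$. Lane $w$ consists of the vertices $(x,w)$ with $K\leq x\leq x^*+w$. We name
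	\[
	v_t=(tK,y_t),\qquad e_y=(x^*+2(w-y),\,y),\qquad a=e_0,\qquad b=(x^*+w,\,w).
	\]
	For each seed $s$, we add a vertex $u_s$, to which we assign the same coordinates as $v_s$. The arcs are the following:
	\begin{enumerate}
		\item all arcs $(x,y)\to(x-1,y)$ along the lanes, except that the one entering $v_t$ is redirected to $u_t$ if $t$ is a seed, and is deleted otherwise;
		\item for each step $t$, the two arcs $(tK,y_t\pm1)\to v_t$;
		\item for each step $t$ and $1\leq j\leq w$, the \emph{downward} arc $(tK+j,j)\to(tK+j,j-1)$ and the \emph{upward} arc $(tK+w+j,w-j)\to(tK+w+j,w-j+1)$;
		\item for $1\leq y\leq w$, the arc $(x^*+2(w-y),y-1)\to e_y$;
		\item for $1\leq y<w$, the arc $(x^*+w-y+1,w)\to e_y$.
	\end{enumerate}

	\begin{figure}[ht]
		\centering
		\begin{tikzpicture}
			\foreach \y/\xa/\xb in {0/8/20,1/9/18,2/8/16,3/8/17}{
				\foreach \x in {\xa,...,\xb}{\draw[fl] (\x,\y)--(\x-1,\y);}
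			}
			\draw[fl] (8,1)--(7.4,1);
			\foreach \x/\ya/\yb in {7/0/1,7/2/1,8/1/0,9/2/1,10/3/2,11/2/3,12/1/2,13/0/1,14/2/3,16/1/2,18/0/1,16/3/2}{
				\draw[fl] (\x,\ya)--(\x,\yb);
			}
			\draw[fl] (17,3)--(18,1);
			\foreach \y/\xb in {0/20,1/18,2/16,3/17}{
				\foreach \x in {7,...,\xb}{\node[vtx] at (\x,\y) {};}
			}
			\node[vtx,fill=black,label=left:$v_1$] at (7,1) {};
			\node[vtx,fill=black,label=above:$u_1$] at (7.4,1) {};
			\node[right] at (20,0) {$a$};
			\node[right] at (17,3) {$b$};
			\node[right] at (18,1) {$e_1$};
			\node[right] at (16,2) {$e_2$};
			\node[above] at (14,3) {$e_3$};
		\end{tikzpicture}
		\caption{The digraph $D$ for $w=3$ and a single step, which is a seed with $y_1=1$. With more steps, the seven leftmost columns are repeated, with the interruption in lane $y_t$.}
		\label{fig-dag}
	\end{figure}

	We first check that $D$ is in the required class. A vertex is incident with at most one arc of types~2--5, except for the vertices $v_t$ and $e_1,\ldots,e_{w-1}$. These have two such arcs, both entering, and no entering arc of type~1. So $D$ is subcubic, and its sources are $a$ and $b$. Every arc changes the parity of $x+y$, so $D$ is bipartite. No arc enters the part of lane $w$ with $x>x^*$, so the arcs of type~5 lie on no directed cycle. The other arcs never increase the abscissa and form no cycle within a column, so $D$ is acyclic.

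	For planarity, draw $u_s$ at $(sK+\frac12,y_s)$ and all arcs as segments. Those of types~1--4 do not cross. Consider the two rays from $e_w$ through $a$ and through $b$. Only the arcs of type~5 enter the open wedge between them. Each of these arcs joins the two rays, and both of its ends get closer to $e_w$ as $y$ increases. So they do not cross each other either.

	Define the \emph{cost} of an arc from lane $y$ to lane $y'$ as $|y-y'|$. For each of the five types, an arc from abscissa $x$ to abscissa $x'$ has cost $1+x'-x$. Therefore,
	\begin{equation}
		\label{eq-cost}
		\text{the length of a path from abscissa $x$ to abscissa $x'$ is $x-x'$ plus its total cost.}
	\end{equation}

	Next, we compute the distances from the sources. By~\eqref{eq-cost},
	\[
	\dist(a,(x,y))\geq x^*+2w-x+y\qquad\text{and}\qquad\dist(b,(x,y))\geq x^*+2w-x-y,
	\]
	with equality if there is a path that never moves to a lower lane, or to a higher lane, respectively. Let $Q_a$ be the part of lane $w$ with $x>x^*$, and let $Q_b$ be the part of lane $0$ with $x>TK+1$. The set $Q_a$ cannot be reached from $a$. Every vertex outside $Q_a\cup\{a\}$ has an in-neighbor outside $Q_a$ on the same lane or a lower one. Going back along such arcs leads to $a$, so the first bound is attained outside $Q_a$. Likewise, $Q_b$ cannot be reached from $b$, and every vertex outside $Q_b\cup\{b\}$ has an in-neighbor outside $Q_b$ on the same lane or a higher one. So the second bound is attained outside $Q_b$.

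	Thus the vertices of $Q_a$ have pairwise distinct finite distances from $b$, and those of $Q_b$ have pairwise distinct finite distances from $a$. For all other vertices, both distances are finite and determine the coordinates. Hence $\{a,b\}$ reaches every vertex, and resolves all pairs except the pairs $u_s,v_s$.

	Now fix a seed $s$ and $o\in\{u_s,v_s\}$. Let $\varphi_t=f^s_t$ if $o=u_s$, and $\varphi_t=g^s_t$ if $o=v_s$. Let $\kappa(z)$ be the minimum cost of a path from $z$ to $o$, with $\kappa(z)=\infty$ if there is none. By~\eqref{eq-cost}, a vertex $z$ resolves $u_s$ and $v_s$ exactly when $\kappa(z)$ depends on the choice of $o$. For $1\leq t\leq T$, let \emph{block} $t$ consist of the vertices with $tK\leq x\leq tK+2w$. We claim that
	\begin{equation}
		\label{eq-column}
		\kappa(tK+2w,y)=\varphi_t(y)\qquad\text{for all $t\geq s$ and all $y$.}
	\end{equation}

	Moving left through block $s$, one meets the upward arcs from bottom to top, and then the downward arcs from top to bottom. So the minimum cost from $(sK+2w,y)$ to $(sK+1,y')$ is $|y-y'|$. A path to $u_s$ ends with an arc of cost~0 from $(sK+1,y_s)$. A path to $v_s$ ends with two arcs of total cost~1 from one of $(sK+1,y_s\pm1)$. This gives~\eqref{eq-column} for $t=s$.

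	Let $t>s$, and let $z=(x,y)$ be a vertex of block $t$ other than $u_t$. A path from $z$ to $o$ contains some vertex $(tK-1,y')$. By induction, its cost is at least $|y-y'|+\varphi_{t-1}(y')\geq\varphi_{t-1}(y)$. If $y\neq y_t$ or $z=v_t$, this bound is attained by following the lane. In the remaining case, the path must leave lane $y_t$, either by the downward arc at abscissa $tK+y_t$ or by the upward arc at abscissa $tK+2w-y_t$. Using the definition of a flip, we obtain
	\begin{equation}
		\label{eq-cases}
		\kappa(z)=\begin{cases}
			\varphi_t(y) & \text{if $y\neq y_t$, or if $y=y_t$ and $x\geq tK+2w-y_t$},\\
			1+\varphi_t(y_t-1) & \text{if $y=y_t$ and $tK+y_t\leq x<tK+2w-y_t$},\\
			\infty & \text{if $y=y_t$ and $tK<x<tK+y_t$},\\
			\varphi_{t-1}(y_t) & \text{if $z=v_t$}.
		\end{cases}
	\end{equation}
	The first case proves~\eqref{eq-column}. The same argument, applied to the column $x^*-1$, shows that $\kappa(x,y)=\varphi_T(y)$ for $x\geq x^*$.

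	By~\eqref{eq-column}, if $X$ is a detecting set, then $\{a,b\}\cup\{(tK+2w,y):(t,y)\in X\}$ is a resolving set. So $\md(D)\leq\tau(\net)+2$.

	Conversely, we assign at most two sites to each vertex $z=(x,y)$. If $x\geq x^*$, we take $(T,y)$. If $z$ is in block $t$, we take $(t,y_t)$. If in addition $t>1$ and $z\neq u_t$, we also take $(t,y)$, $(t,y_t-1)$ or $(t-1,y_t)$ in the first, second or fourth case of~\eqref{eq-cases}, respectively. This assignment does not depend on $s$.

	Suppose that $z$ resolves $u_s$ and $v_s$. Then $z$ reaches one of them, so it is neither in a block $t<s$ nor a vertex $u_t$ with $t\neq s$. If $z$ is in block $s$, then its site $(s,y_s)$ detects $s$. Otherwise, the above formulas for $\kappa(z)$ show that one of its sites detects $s$. Hence $\tau(\net)\leq2\md(D)$.

	By Theorem~\ref{thm-network}, we get $m^2k/6\leq\md(D)\leq4m^2k$. The order of $D$ is polynomial in $m+N$, so the hardness of approximation follows from Theorem~\ref{thm-setcover} as in the proof of Theorem~\ref{thm-grid}. The decision version is in NP, since a resolving set can be verified by breadth-first searches.
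\end{proof}

\section{Conclusion}

Unless $\mathrm{P}=\mathrm{NP}$, planarity improves the approximability of \MD by at most a constant factor, for graphs as well as for DAGs. Our constant $\delta$ is small, whereas the threshold on general graphs is $(1+o(1))\ln n$ under a standard assumption~\cite{HSV12}. Is there an approximation ratio $(1-\varepsilon)\ln n$ on planar graphs, for some $\varepsilon>0$?

Our reduction multiplies the optimum by about $m^2$, so it says nothing about parameterized approximation. Can one find a resolving set of a planar graph $G$ whose size is bounded by a function of $\md(G)$, in fixed-parameter time with respect to $\md(G)$?

Finally, our graphs have long faces and many vertices of degree~2. It would be interesting to know whether the logarithmic lower bound persists on triangulations.

\end{document}
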